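\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Toeplitz determinants with singularities]
{Toeplitz determinants with Fisher--Hartwig singularities:
a short proof of the Basor--Tracy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Basor--Tracy asymptotics for Toeplitz
determinants with arbitrary integrable Fisher--Hartwig singularities.
For small parameters a Neumann series gives an expansion to all orders,
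and the two-constants theorem carries this expansion to all parameters.
The proof uses neither Riemann--Hilbert analysis nor any known asymptotics
for several singularities.
\end{abstract}

\maketitle

\section{Introduction}

For an integrable function $f$ on the unit circle with Fourier coefficients
$f_p$, write
\[
D_n(f)=\det(f_{p-p'})_{p,p'=0}^{n-1}.
\]
Fix points $z_j=e^{i\theta_j}$, $0\le\theta_1<\dots<\theta_m<2\pi$. Our subject
is the behaviour of $D_n(f)$ for large $n$ when $f$ is a Fisher--Hartwig
symbol \cite{FH},
\begin{equation}\label{f}
f(z)=e^{V(z)}\prod_{j=1}^m\ph_j(z),\qquad
\ph_j(z)=(1-z/z_j)^{a_j^+}(1-z_j/z)^{a_j^-},\qquad a_j^\pm=\al_j\pm\bt_j .
\end{equation}
The powers are principal, so that
$\ph_j(z_je^{i\theta})=|2\sin(\theta/2)|^{2\al_j}e^{i\bt_j(\theta-\pi)}$ for
$0<\theta<2\pi$. The parameters $\lb=(\al,\bt)$ range over
\[
\Omega=\{(\al,\bt)\in\mathbb C^m\times\mathbb C^m:\
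\Re\al_j>-1/2\ \text{ for all } j\},
\]
and $D_n(\lb):=D_n(f)$ is holomorphic in $\Omega$. With $V(z)=\sum_pV_pz^p$
and $\log b_\pm(z)=\sum_{p\ge1}V_{\pm p}z^{\pm p}$, put
\begin{align*}
Q(\lb)&=\sum_j(\al_j^2-\bt_j^2),\\
E(\lb)&=\exp\Big[\sum_{p\ge1}pV_pV_{-p}\Big]
\prod_j b_+(z_j)^{-a_j^-}b_-(z_j)^{-a_j^+}\\
&\qquad\times\prod_{j<j'}|z_j-z_{j'}|^{2(\bt_j\bt_{j'}-\al_j\al_{j'})}
e^{i(\theta_{j'}-\theta_j-\pi)(\al_j\bt_{j'}-\al_{j'}\bt_j)},\\
R_n(\lb)&=e^{nV_0}n^{Q(\lb)}E(\lb)
\prod_j\frac{G(1+a_j^+)G(1+a_j^-)}{G(1+2\al_j)},
\end{align*}
where $G$ is the Barnes function. Then $R_n$ is also holomorphic in $\Omega$.

The formula $D_n=R_n(1+o(1))$ is due to Widom \cite{W} when there are no
jumps, to Basor \cite{B} for imaginary $\bt_j$, and to B\"ottcher and
Silbermann \cite{BS} for $|\Re\al_j|,|\Re\bt_j|<1/2$. Ehrhardt \cite{Ehr}
obtained it whenever all $|\Re\bt_j-\Re\bt_{j'}|<1$ and $R_n\neq0$.
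It cannot hold throughout $\Omega$, because $D_n$ has a periodicity that $R_n$
lacks. Let
\[
\Lambda=\Big\{k\in\mathbb Z^m:\sum_jk_j=0\Big\},\qquad
\ze_k=\prod_jz_j^{k_j},\qquad \lb+k=(\al,\bt+k).
\]
Raising $\bt_j$ by $1$ multiplies $\ph_j$ by $-z/z_j$, and therefore
\begin{equation}\label{per}
D_n(\lb)=\ze_k^n\,D_n(\lb+k),\qquad k\in\Lambda .
\end{equation}
Let $\M$ be the finite set of those $k\in\Lambda$ which minimize
$\sum_j(\Re\bt_j+k_j)^2$. Equivalently, they maximize $\Re Q(\lb+k)$; we denote
this maximum by $\sigma$. The set $\M$ is \emph{non-degenerate} if none of the
numbers $\al_j\pm(\bt_j+k_j)$, $k\in\M$, is a negative integer.
Basor and Tracy \cite{BT} conjectured formula \eqref{BT} below, and Deift, Its
and Krasovsky \cite{DIK0,DIK1} proved it. We give a new proof, in the following
form.

\begin{theorem}\label{main}
Let $f$ be given by \eqref{f} with $\lb\in\Omega$, and let
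$\sum_p|p|^s|V_p|<\infty$ for some
\begin{equation}\label{s}
s>s_0:=1+\sum_j(\Im\al_j)^2+\min_{k\in\Lambda}\sum_j(\Re\bt_j+k_j)^2 .
\end{equation}
Then there is $\eta>0$ such that, as $n\to\infty$,
\begin{equation}\label{add}
D_n(f)=\sum_{k\in\M}\ze_k^nR_n(\lb+k)+O\big(|e^{nV_0}|\,n^{\sigma-\eta}\big).
\end{equation}
In particular, if $\M$ is non-degenerate, then
\begin{equation}\label{BT}
D_n(f)=\sum_{k\in\M}\ze_k^nR_n(\lb+k)\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{remark}
The summands in \eqref{BT} may cancel, and each carries its own factor
$1+o(1)$. In the non-degenerate case the modulus of each $R_n(\lb+k)$,
$k\in\M$, is a positive constant times $|e^{nV_0}|n^\sigma$, so \eqref{add}
implies \eqref{BT}. In \cite{DIK0,DIK1} the point $1$ is always listed among the
$z_j$, but its parameter is not shifted unless it is singular. This is the same
as leaving it off our list. A symbol without singularities is the case $m=1$,
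$\lb=0$.
\end{remark}

\begin{remark}
Condition \eqref{s} is implied by the smoothness conditions of
\cite{DIK1,DIK2}, in which a quantity at least $s_0$ is divided by a number in
$(0,1]$ depending on the differences $\Re\bt_j-\Re\bt_{j'}$.
\end{remark}

The proof in \cite{DIK0,DIK1}, which is the only one known to us, takes
Ehrhardt's theorem as its starting point (another proof of that theorem is in
\cite{DIK2}). It adds a steepest descent analysis of the orthogonal polynomials,
with confluent hypergeometric parametrices, and the asymptotic evaluation of a
determinant formed from these polynomials. We need none of the three, and
Ehrhardt's theorem for the symbols \eqref{f} is obtained as a special case.

The idea is as follows. Suppose a sequence of holomorphic functions is $O(n^C)$
on a domain and $O(n^{-M})$ on a small segment. Then it is
$O(n^{-\vartheta M+(1-\vartheta)C})$ on a given compact set, where
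$\vartheta>0$ does not depend on $M$. Consequently an expansion \emph{to all
orders} on the segment spreads to the whole domain. In Section~\ref{sec2} we
bound $D_n$ by a power of $n$. In Section~\ref{sec3} we show that an expansion
exists for small $\lb$, and compute only its first coefficient. In
Section~\ref{sec4} we continue the expansion, and \eqref{per} then identifies
all the terms of \eqref{BT}. Section~\ref{sec5} completes the proof.

Several ingredients are borrowed. Dividing by the determinants of the individual
singularities is Basor's localization \cite{B2}. Moving the singularities off
the circle and comparing the resulting Borodin--Okounkov formulas is a device of
Basor and Widom \cite{BW2}. Neumann series like that of Section~\ref{sec3} are
familiar in the theory of orthogonal polynomials; see \cite{GC,BIK}. The
truncation of $V$ in Section~\ref{sec5} follows \cite{DIK1,DIK2}. Finding a
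leading constant for small exponents and continuing it analytically is also a
known device, used recently in \cite{CMNN} for circular beta ensembles. What we
add is the continuation of the entire expansion, remainder included, from a
crude upper bound.

\section{Basic identities and two inequalities}\label{sec2}

We use three exact formulas. The first is Heine's formula for integrable $w$,
\begin{equation}\label{heine}
D_n(w)=\frac1{n!}\int_{[0,2\pi]^n}\prod_{p<p'}|e^{it_p}-e^{it_{p'}}|^2
\prod_{p=1}^nw(e^{it_p})\frac{dt_p}{2\pi}.
\end{equation}

The second is the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO}; see
\cite{BW1} for short proofs. Let $w=w_+w_-$, where
$w_\pm=\exp\sum_{p\ge1}h_{\pm p}z^{\pm p}$ and the $h_{\pm p}$ decay
exponentially. Let $u_p^\pm$ be the coefficient of $z^{\pm p}$ in
$(w_-/w_+)^{\pm1}$, and let $H_n^\pm=(u^\pm_{n+p+p'})_{p,p'\ge0}$ act on
$\ell^2$. Then
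\begin{equation}\label{BO}
D_{n-1}(w)=S(w)\det(I-H_n^+H_n^-),\qquad S(w)=\exp\sum_{p\ge1}ph_ph_{-p}.
\end{equation}
In particular $D_n(w)\to S(w)$. If $w>0$, then $|w_-/w_+|=1$, so $H_n^+$ is a
contraction with adjoint $H_n^-$, and $D_n(w)\le S(w)$. Deleting row $0$ and
column $0$ of $H_n^+H_n^-$ leaves $H_{n+1}^+H_{n+1}^-$. So if $\|H_n^\pm\|<1$,
then $D_{n-1}(w)\ne0$ and, by Cramer's rule,
\begin{equation}\label{X}
X_n(w):=\frac{D_n(w)}{D_{n-1}(w)}=\big((I-H_n^+H_n^-)^{-1}\big)_{00}.
\end{equation}

The third is the evaluation for one pure singularity \cite{BS}, which we need
only for small $a_j^\pm$:
\[
D_n(\ph_j)=\frac{G(1+a_j^+)G(1+a_j^-)}{G(1+2\al_j)}\cdot
\frac{G(n+1)G(n+1+2\al_j)}{G(n+1+a_j^+)G(n+1+a_j^-)}.
\]
By Stirling's series for $G$, it gives the uniform asymptotic expansion
\begin{equation}\label{one}
D_n(\ph_j)\sim\frac{G(1+a_j^+)G(1+a_j^-)}{G(1+2\al_j)}\,
n^{\al_j^2-\bt_j^2}\Big(1+\sum_{\ell\ge1}d_\ell(\al_j,\bt_j)n^{-\ell}\Big)
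\end{equation}
with polynomials $d_\ell$.

Since $V_0$ contributes only the factor $e^{nV_0}$, we assume from now on that
$V_0=0$. We apply \eqref{BO} to the regularized symbols
\[
f_\de=e^V\prod_j\ph_{j,\de},\qquad
\ph_{j,\de}(z)=(1-e^{-\de}z/z_j)^{a_j^+}(1-e^{-\de}z_j/z)^{a_j^-},\qquad\de>0,
\]
for which
\begin{equation}\label{h}
h_{\pm p}=V_{\pm p}-\frac{e^{-p\de}}p\sum_ja_j^\pm z_j^{\mp p},\qquad p\ge1.
\end{equation}

\medskip\noindent\textbf{Convention.}
Fix $\gamma\in(0,1)$ and a function $V$ with $\sum|p||V_p|<\infty$.
\emph{Until Section~\ref{untrunc}, we replace $V$ everywhere, including in $E$
and $R_n$, by its partial sum $V^{[L]}=\sum_{|p|\le L}V_pz^p$. All estimates as
$n\to\infty$ are uniform in $1\le L\le n^\gamma$.} (If $V$ is a Laurent
polynomial, one may keep $L$ fixed and ignore it.) We write
$\|g\|_K=\sup_K|g|$.

\begin{lemma}\label{crude}
For each compact $K\subset\Omega$ there is $C$ such that $\|D_n\|_K=O(n^C)$.
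\end{lemma}

\begin{proof}
Take $\de=1/n$, choose $q>1$ with $2q\Re\al_j>-1$ on $K$ for all $j$, and let
$1/q+1/q'=1$. By \eqref{heine} and H\"older's inequality,
\[
|D_n(f)|\le D_n(|f_\de|^{q'})^{1/q'}\,D_n(|f/f_\de|^q)^{1/q}.
\]
The first determinant on the right is at most $S(|f_\de|^{q'})$, which is
$e^{O(\log n)}$ by \eqref{h}. For the second, let $z_j$ be the singular point
nearest to $z$ and $d=|z-z_j|$. Then $|f/f_\de|^q$ is $1+O(\de/d)$ for
$d\ge\de$, and $O((d/\de)^{2q\Re\al_j})$ for $d<\de$. Its mean value is
therefore $1+O(n^{-1}\log n)$. By Hadamard's inequality for positive definite
matrices, the second determinant is at most the $n$th power of this mean.
\end{proof}

The small parameters will range over a product of $2m$ segments,
\[
U=\{\lb:\ \al_j\in[-\ep,0],\ \ \bt_j\in i[-\ep,\ep]\ \text{ for all }j\},
\qquad 0<\ep\le1/4 .
\]

\begin{lemma}\label{two}
For each compact $K\subset\Omega$ there are $\vartheta\in(0,1)$ and a closed
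polydisc $K'$, with $K\cup U\subset K'\subset\Omega$, such that every $g$
holomorphic near $K'$ satisfies
\[
\|g\|_K\le\|g\|_U^{\vartheta}\,\|g\|_{K'}^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is a product of planes and half-planes, we can choose $K'$ with
$K\cup U$ in its interior. Normalize $\|g\|_{K'}=1$. In one variable, the
two-constants theorem \cite[\S4.3]{Ran} states the following: if a segment $I$
and a compact set $K_1$ lie in an open disc, there is $\vartheta_1\in(0,1)$ such
that $\|g\|_{K_1}\le\|g\|_I^{\vartheta_1}$ for all holomorphic $g$ with
$|g|\le1$ in the disc. Apply this to the $2m$ variables one after another.
\end{proof}

Note also that a holomorphic function on a polydisc containing $U$ is determined
by its values on $U$.

\section{Asymptotics for small parameters}\label{sec3}

In this section $\lb\in U$, and all estimates are uniform on $U$. For
$k\in\Lambda$ put $\xi_k(n)=\ze_k^nn^{-2k\cdot\bt}$, so that $|\xi_k(n)|=1$.
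By a \emph{term of order} $\ell\ge0$ we mean a product
\[
v(\lb)\,y(L)\,\xi_k(n)\,n^{-\ell},\qquad
v\text{ bounded on }U,\quad y(L)=O(L^\ell),\quad k\in\Lambda .
\]
A quantity \emph{has the expansion} $\sum_{\ell\ge0}B_\ell$ if each $B_\ell$ is
a finite sum of terms of order $\ell$ and, for every $N$, the quantity equals
$\sum_{\ell<N}B_\ell+O((L/n)^N)$. Orders add under multiplication, $1/n$ is a
term of order $1$, and $L/n\le n^{\gamma-1}$. Hence expansions can be
multiplied, and those with $B_0=0$ can be substituted into convergent power
series.

\begin{proposition}\label{small}
If $\ep$ is small enough, then $D_n(\lb)/R_n(\lb)$ has an expansion with
$B_0=1$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{The Hankel matrices}
Let $\rho=c/L$, where $c>0$ is small compared with $1$ and with the gaps between
the $z_j$. Take $w=f_\de$ with $0<\de<\rho$. The constants below do not depend
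on $\de$, $L$ or $\ep$.

The function $w_-/w_+$ is holomorphic in $1\le|z|\le e^\rho$ cut along the rays
$z=z_je^t$, $t\ge\de$. It is uniformly bounded there, because $L\rho=c$,
$\al_j\le0$, $\Re\bt_j=0$, and $|z_j-e^{-\de}z|\le|z-e^{-\de}z_j|$ for
$|z|\ge1$. In the Cauchy integral for $u_p^+$, push the contour out to
$|z|=e^\rho$, wrapping it around the cuts. Treat $u_p^-$ in the same way after
the substitution $z\mapsto1/z$. This gives
\begin{equation}\label{u}
u_p^\pm=\sum_jz_j^{\mp p}\int_0^\rho e^{-pt}\kappa_j^\pm(t)g_j^\pm(t)\,dt
+O(e^{-p\rho}),\qquad p\ge1,
\end{equation}
where $\kappa_j^\pm(t)=0$ for $t\le\de$, and
\begin{align*}
\kappa_j^\pm(t)&=\frac{\sin\pi a_j^\pm}{\pi}\,
(t-\de)^{-a_j^\pm}(t+\de)^{a_j^\mp}\qquad(t>\de),\\
g_j^\pm(t)&=\Big(\frac{e^{t-\de}-1}{t-\de}\Big)^{-a_j^\pm}
\Big(\frac{1-e^{-t-\de}}{t+\de}\Big)^{a_j^\mp}\psi_j(z_je^{\pm t})^{\pm1},\\
\psi_j(z)&=\frac{b_-(z)}{b_+(z)}\prod_{j'\ne j}
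(1-e^{-\de}z/z_{j'})^{-a_{j'}^+}(1-e^{-\de}z_{j'}/z)^{a_{j'}^-}.
\end{align*}
Since $\Re a_j^\pm=\al_j\le0$, we have $|\kappa_j^\pm|\le C\ep$ on $(0,\infty)$.
The $g_j^\pm$ are holomorphic and uniformly bounded in the disc $|t|\le2\rho$.

Let $\widetilde H_n^\pm$ be the Hankel matrices formed from \eqref{u} without
the error term. The sum in \eqref{u} is at most $C\ep/p$ in modulus, and the
Hilbert matrix $(1/(1+p+p'))$ has norm $\pi$. Hence
$\|\widetilde H_n^\pm\|\le1/2$ for small $\ep$. Moreover,
$\|H_n^\pm-\widetilde H_n^\pm\|=O(\rho^{-1}e^{-n\rho})$, which decays faster
than any power of $n$ because $n\rho\ge cn^{1-\gamma}$. So for large $n$ formula
\eqref{X} applies, and for every $M$
\begin{equation}\label{neu}
X_n(f_\de)=1+\sum_{d\ge1}\big((\widetilde H_n^+\widetilde H_n^-)^d\big)_{00}
+O(n^{-M}).
\end{equation}

\subsection{The Neumann series}
Consider words $J=(j_1,\dots,j_{2d})\in\{1,\dots,m\}^{2d}$. At position $r$, the
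symbols $\pm$, $\mp$ will mean the upper sign if $r$ is odd and the lower sign
if $r$ is even. With $e_j$ the standard basis of $\mathbb Z^m$, put
\[
k(J)=\sum_r\mp e_{j_r}\in\Lambda,\qquad x_r=z_{j_r}^{\mp1}e^{-t_r},\qquad
|t|=\sum_r|t_r|.
\]
The sums in the matrix product are geometric, and we find
\begin{equation}\label{chain}
\big((\widetilde H_n^+\widetilde H_n^-)^d\big)_{00}
=\sum_J\ze_{k(J)}^n\int_{[0,\rho]^{2d}}e^{-n|t|}F_J(t)\,\omega_J(t)\,dt,
\end{equation}
where
\[
F_J(t)=\prod_{r=1}^{2d}g_{j_r}^\pm(t_r)
\prod_{r=1}^{2d-1}\frac{t_r+t_{r+1}}{1-x_rx_{r+1}},\qquad
\omega_J(t)=\prod_{r=1}^{2d}\kappa_{j_r}^\pm(t_r)
\prod_{r=1}^{2d-1}\frac1{t_r+t_{r+1}}.
\]

We expand \eqref{chain} as in Watson's lemma. The function $F_J$ is holomorphic
and bounded by $C^d$ for $\max|t_r|\le2\rho$. By Cauchy's estimate, its
homogeneous Taylor components satisfy
$|F_{J,\ell}(t)|\le C^d(\max|t_r|/(2\rho))^\ell$. Considering the cases
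$\max t_r\le\rho$ and $\max t_r>\rho$ separately, we get
\[
\Big|F_J(t)\mathbf 1_{[0,\rho]^{2d}}(t)-\sum_{\ell<N}F_{J,\ell}(t)\Big|
\le2C^d(|t|/\rho)^N,\qquad t\in\mathbb R_+^{2d}.
\]
Next, $|t|^Ne^{-n|t|}\le C_Nn^{-N}e^{-nt_1/2}e^{-nt_{2d}/2}$. By Hilbert's
inequality the kernel $1/(t+t')$ has norm $\pi$ on $L^2(\mathbb R_+)$, and
$e^{-nt/2}$ has squared norm $1/n$. Therefore
\begin{equation}\label{hil}
\int_{\mathbb R_+^{2d}}|t|^Ne^{-n|t|}|\omega_J(t)|\,dt
\le C_N(C\ep)^{2d}\pi^{2d-1}n^{-N-1},\qquad N\ge0,
\end{equation}
and the same holds with each $|\kappa_j^\pm|$ replaced by its bound $C\ep$.
There are $m^{2d}$ words of length $2d$. We now fix $\ep$, independently of $N$,
so small that these bounds can be summed over all words. Then \eqref{neu} gives
\begin{equation}\label{XA}
X_n(f_\de)=1+\sum_{\ell<N}A_\ell+O\big(n^{-1}(L/n)^N\big),
\end{equation}
where, with $J$ running over words of all positive even lengths,
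\begin{equation}\label{A}
A_\ell=\sum_J\ze_{k(J)}^n\int_{\mathbb R_+^{2d}}
e^{-n|t|}F_{J,\ell}(t)\,\omega_J(t)\,dt=O\big(n^{-1}(L/n)^\ell\big).
\end{equation}

At $t=0$ the factor $(t_r+t_{r+1})/(1-x_rx_{r+1})$ equals $1$ if $j_r=j_{r+1}$,
and $0$ otherwise. Thus only words with at most $\ell$ changes of letter
contribute to $A_\ell$. This has two consequences.

First, a run of the letter $j$ contributes $0$, $e_j$ or $-e_j$ to $k(J)$. So
only finitely many values of $k(J)$ occur in each $A_\ell$.

Second, only constant words occur in $A_0$. For these
$F_J(0)=(g_j^+(0)g_j^-(0))^d$, and $\psi_j$ cancels. Hence $A_0$ is the sum over
$j$ of the corresponding quantities for the symbols $\ph_{j,\de}$, to which
\eqref{XA} also applies. It follows that
\begin{equation}\label{Y}
Y_n(\de):=\log X_n(f_\de)-\sum_j\log X_n(\ph_{j,\de})=O(L/n^2).
\end{equation}

\subsection{The limit $\de\to0$}
Since $D_p(w)\to S(w)$ as $p\to\infty$, we have for large $n$
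\begin{equation}\label{tele}
\frac{D_n(f_\de)}{\prod_jD_n(\ph_{j,\de})}
=\frac{S(f_\de)}{\prod_jS(\ph_{j,\de})}\exp\Big[-\sum_{p>n}Y_p(\de)\Big].
\end{equation}
Let $\de\to0$ with $n$ and $L$ fixed. By \eqref{h}, the first factor on the
right tends to
\[
\exp\Big[\sum_{p\ge1}pV_pV_{-p}\Big]\prod_jb_+(z_j)^{-a_j^-}b_-(z_j)^{-a_j^+}
\prod_{j\ne j'}(1-z_{j'}/z_j)^{-a_j^+a_{j'}^-}.
\]
This is $E(\lb)$, because
$1-z_{j'}/z_j=|z_j-z_{j'}|e^{i(\theta_{j'}-\theta_j-\pi)/2}$ for $j<j'$.
The symbols converge in $L^1$, so their determinants converge. As
$D_n(\ph_j)\neq0$, formulas \eqref{Y} and \eqref{tele} show that $D_n(f)\ne0$
for large $n$. Dominated convergence now shows that \eqref{XA}--\eqref{Y} hold
for $\de=0$ as well, and that
\begin{equation}\label{prod}
D_n(f)=E(\lb)\prod_jD_n(\ph_j)\,\exp\Big[-\sum_{p>n}Y_p(0)\Big].
\end{equation}

We claim that, for $\de=0$, the quantity $nA_\ell$ is a finite sum of terms of
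order $\ell$. Indeed, $\kappa_j^\pm(t)$ is now a multiple of $t^{\mp2\bt_j}$.
The substitution $t\mapsto t/n$ shows that the summand in \eqref{A} is
$\xi_{k(J)}(n)n^{-\ell-1}$ times a quantity independent of $n$. To separate
$L$ from $\lb$, write
\[
\log(b_-/b_+)(z_je^t)=\sum_{h\ge0}W_{j,h}t^h,\qquad W_{j,h}=O(L^h).
\]
Then $F_J$ equals its value for $V=0$ multiplied by
\[
\exp\Big[\sum_{j,h}W_{j,h}\sum_{r:\,j_r=j}\pm(\pm t_r)^h\Big].
\]
The inner sum is $-k_j(J)$ for $h=0$, and has modulus at most $|t|^h$ for
$h\ge1$. So $F_{J,\ell}$ is $\exp[-\sum_jk_j(J)W_{j,0}]$ times a linear
combination of the finitely many monomials in the $W_{j,h}$, $h\ge1$, whose
indices $h$ add up to at most $\ell$. These monomials are $O(L^\ell)$ and do not
depend on $\lb$. Their coefficients do not depend on $L$ and are bounded by
$C_\ell C^d|t|^\ell$, so by \eqref{hil} they can be integrated and summed over
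$J$. This proves the claim.

By \eqref{XA}, therefore, $nY_n(0)$ has an expansion. Its part of order $0$
vanishes, by the additivity of $A_0$. To sum over $p>n$ we use
\[
\sum_{p>n}\ze^pp^{-x}=\frac{\ze^n}{\Gamma(x)}\int_0^\infty
e^{-nt}\,t^{x-2}\,\frac{\ze t}{e^t-\ze}\,dt,\qquad|\ze|=1,\quad\Re x>1 .
\]
For $\ze=\ze_k$ and $x=\ell+1+2k\cdot\bt$ with $\ell\ge1$, Watson's lemma shows
that $\sum_{p>n}\xi_k(p)p^{-\ell-1}$ is $\xi_k(n)n^{-\ell}$ times an asymptotic
power series in $1/n$ with coefficients bounded on $U$. The remainders sum to
$\sum_{p>n}p^{-1}(L/p)^N=O((L/n)^N)$ for $N\ge1$. Thus $\sum_{p>n}Y_p(0)$ has an
expansion with $B_0=0$. Inserting this and \eqref{one} into \eqref{prod} proves
Proposition~\ref{small}.\qed

\section{Continuation to all parameters}\label{sec4}

For $\nu=(k,\ell)\in\Lambda\times\mathbb Z$ put
\[
q_\nu(\lb)=Q(\lb+k)-\ell=Q(\lb)-2k\cdot\bt-k\cdot k-\ell .
\]
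Multiply the expansion of Proposition~\ref{small} by $R_n$. The terms of order
$\ell+k\cdot k$ containing $\xi_k$ then add up to $c_\nu(\lb)\ze_k^nn^{q_\nu}$,
where $c_\nu$ is a bounded function on $U$ which depends on $L$ but not on $n$.
For a finite set $\Sigma\subset\Lambda\times\mathbb Z$, let
\[
\Delta_n^\Sigma(\lb)=D_n(\lb)-\sum_{\nu=(k,\ell)\in\Sigma}
c_\nu(\lb)\,\ze_k^n\,n^{q_\nu(\lb)}.
\]
``For large $\Sigma$'' will mean: for every finite $\Sigma$ containing a certain
finite set independent of $L$. Implied constants may depend on $\Sigma$.
Proposition~\ref{small} tells us the following.

\begin{itemize}
\item[(a)] For every $M$, we have $\|\Delta_n^\Sigma\|_U=O(n^{-M})$ for large
$\Sigma$.
\item[(b)] On $U$ we have $c_{0,0}\,n^Q=R_n$, and $c_{0,\ell}=0$ for $\ell<0$.
\item[(c)] For each $\ell$, the functions $c_{0,\ell}/E$ with $L=1,2,\dots$ span
a finite-dimensional space, and $\|c_{0,\ell}/E\|_U=O(L^\ell)$.
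\end{itemize}

Two different exponents $q_\nu$ can coincide only on the set
\[
Z=\{\lb:\ 2k\cdot\bt\in\mathbb Z\ \text{ for some }k\in\Lambda\setminus\{0\}\},
\]
a countable union of hyperplanes. Call a polynomial $P(\lb)$ a
\emph{denominator} if it is independent of $L$ and has no zeros outside $Z$.
Products and $\Lambda$-shifts of denominators are denominators.

\begin{lemma}\label{coef}
Let $\mu=(k,\ell)$, and let $K$ be a closed polydisc with
$U\subset K\subset\Omega$. There is a denominator $P$ such that $Pc_\mu$ extends
holomorphically from $U$ to a neighbourhood of $K$, and
\begin{equation}\label{cb}
\|Pc_\mu\|_K=O(L^\ell).
\end{equation}
The resulting meromorphic functions $c_\mu$ on $\Omega$ satisfy
\begin{equation}\label{shift}
c_{k,\ell}(\lb)=c_{0,\ell}(\lb+k).
\end{equation}
In particular, $c_{k,\ell}=0$ for $\ell<0$, and
$c_{k,0}(\lb)\,n^{Q(\lb+k)}=R_n(\lb+k)$.
\end{lemma}

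\begin{proof}
Fix $L$. We recover $c_\mu$ as a limit of averages of determinants. Take
$\chi\in C_c^\infty(1,2)$ with $\int\chi=1$ and a finite set $\Sigma\ni\mu$, and
define
\begin{gather*}
\tilde\chi(x)=\prod_{\nu\in\Sigma\setminus\{\mu\}}
\Big(x\frac d{dx}+1+q_\nu\Big)\big[x^{-q_\mu}\chi(x)\big],\qquad
P=\prod_{\nu\in\Sigma\setminus\{\mu\}}(q_\nu-q_\mu),\\
T_n(\lb)=n^{-1-q_\mu}\sum_{n<p<2n}\tilde\chi(p/n)\,\ze_k^{-p}D_p(\lb).
\end{gather*}
Then $P$ is a denominator and $T_n$ is holomorphic in $\Omega$. Integration by
parts gives
\[
\int x^q\tilde\chi(x)\,dx=\prod_{\nu\in\Sigma\setminus\{\mu\}}(q_\nu-q)
\int x^{q-q_\mu}\chi(x)\,dx,
\]
which is $P$ for $q=q_\mu$ and $0$ for $q=q_\nu$,
$\nu\in\Sigma\setminus\{\mu\}$. By Poisson summation, for fixed $|\ze|=1$ the
sum $n^{-1}\sum_p\ze^p(p/n)^q\tilde\chi(p/n)$ equals this integral if $\ze=1$,
and $0$ otherwise, up to an error smaller than any power of $n$. Hence, by (a),
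for every $M$ and for large $\Sigma$,
\begin{equation}\label{T}
\|T_n-Pc_\mu\|_U=O(n^{-M}).
\end{equation}

Take $K'$ and $\vartheta$ from Lemma~\ref{two} for a polydisc slightly larger
than $K$. By Lemma~\ref{crude}, $\|T_n\|_{K'}=O(n^C)$ with an exponent $C$
independent of $\Sigma$ and $L$. Choose $M$ with
$\vartheta M-(1-\vartheta)C\ge2$, and then $\Sigma$ so that \eqref{T} holds.
Lemma~\ref{two} gives $T_{n+1}-T_n=O(n^{-2})$ on a neighbourhood of $K$. So
$T_n$ converges there to a holomorphic extension of $Pc_\mu$. Since values on
$U$ determine a holomorphic function, the quotient $c_\mu=P^{-1}\lim T_n$ does
not depend on $K$ or on the large set $\Sigma$.

By \eqref{per}, $\ze_k^{-p}D_p(\lb)=D_p(\lb+k)$. Thus $T_n$ and $P$, formed for
$\mu=(k,\ell)$ and $\Sigma$ at the point $\lb$, are identical with $T_n$ and $P$
formed for $(0,\ell)$ and $\Sigma-(k,0)$ at the point $\lb+k$. This proves
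\eqref{shift}, and the last assertion of the lemma follows from (b).

Finally, let $L$ vary. The function $E$ is entire, has no zeros, and is bounded
on $K$ uniformly in $L$. Take $k=0$. For every $g$ in the space described in
(c), the product $Pg$ has a unique holomorphic extension to $K$. A linear map on
a finite-dimensional space is bounded, so $\|Pg\|_K\le C\|g\|_U$. This gives
\eqref{cb} for $k=0$. For other $k$, apply this case on a polydisc containing
$U$ and $K+k$, use \eqref{shift}, and multiply $P$ by the shifted denominator.
\end{proof}

\begin{proposition}\label{all}
For every compact $K\subset\Omega\setminus Z$ and every $M$, we have
$\|\Delta_n^\Sigma\|_K=O(n^{-M})$ for large $\Sigma$.
\end{proposition}

\begin{proof}
Take $K'$ and $\vartheta$ from Lemma~\ref{two}. Let $P$ be the product of the
denominators given by Lemma~\ref{coef} for $K'$ and all $\nu\in\Sigma$. Then
$P\Delta_n^\Sigma$ is holomorphic near $K'$. Its terms with $\ell<0$ vanish, and
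those with $\ell\ge0$ satisfy
\begin{equation}\label{term}
P\,c_{k,\ell}\,\ze_k^n\,n^{q_{k,\ell}}=O\big((L/n)^\ell\,n^{\Re Q(\lb+k)}\big)
\qquad\text{on }K'.
\end{equation}
For all $k$ we have $\Re Q(\lb+k)\le\sum_j(|\al_j|^2+(\Im\bt_j)^2)$. Together
with Lemma~\ref{crude}, this gives $\|P\Delta_n^\Sigma\|_{K'}=O(n^C)$ with an
exponent $C$ \emph{independent of $\Sigma$}. By (a) and Lemma~\ref{two}, for any
$M'$ and for large $\Sigma$,
\[
\|P\Delta_n^\Sigma\|_K=O\big(n^{-\vartheta M'+(1-\vartheta)C}\big).
\]
It remains to take $M'$ large and to note that $P$ has no zeros on $K$.
\end{proof}

\begin{remark}
When $V$ is a Laurent polynomial and $\lb\notin Z$, Proposition~\ref{all} and
\eqref{shift} give the complete expansion
\[
D_n(\lb)\sim\sum_{k\in\Lambda}\ze_k^n\,n^{Q(\lb+k)}
\sum_{\ell\ge0}c_{0,\ell}(\lb+k)\,n^{-\ell}.
\]
Expansions with this periodic structure were conjectured in \cite{Koz,IA}.
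\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec5}

Fix $\lb\in\Omega$ and $V$ as in the theorem, and choose $\gamma\in(0,1)$ with
$\gamma s>s_0$. Since $s>1$, the convention of Section~\ref{sec2} applies.

\subsection{The truncated symbol}
Choose $\eta>0$ such that $2\eta\le1-\gamma$ and
$\Re Q(\lb+k)\le\sigma-2\eta$ for all $k\notin\M$. Let $v\in\mathbb R^m$ have
rationally independent coordinates, and put $\lb_\tau=(\al,\bt+\tau v)$ for
$\tau\in\mathbb C$. Only countably many $\tau$ give points of $Z$, so there are
arbitrarily small circles $|\tau|=\tau_0$ on which $\lb_\tau\notin Z$. Since
$\Re Q(\lb_\tau+k)\to-\infty$ as $k\to\infty$, uniformly for $|\tau|\le1$, on a
small enough such circle we have
\[
\Re Q(\lb_\tau+k)\le\sigma+\eta\quad(k\in\M),\qquad
\Re Q(\lb_\tau+k)\le\sigma-\eta\quad(k\notin\M).
\]
Apply Proposition~\ref{all} on this circle with $M\ge\eta-\sigma$. By
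\eqref{term}, every term with $k\notin\M$ or $\ell\ge1$ is $O(n^{\sigma-\eta})$.
The other nonzero terms are given by Lemma~\ref{coef}. Hence, for
$|\tau|=\tau_0$,
\begin{equation}\label{trunc}
D_n(\lb_\tau)-\sum_{k\in\M}\ze_k^nR_n(\lb_\tau+k)=O(n^{\sigma-\eta}).
\end{equation}
The left side is entire in $\tau$. By the maximum principle, \eqref{trunc} holds
at $\tau=0$. This is \eqref{add} for the truncated symbol, uniformly in
$L\le n^\gamma$.

\subsection{Removing the truncation}\label{untrunc}
Now let $V$ and $f$ be the original functions, let $L=\lfloor n^\gamma\rfloor$,
and let $f^{[L]}$ be the symbol built from $V^{[L]}$. Its modulus $|f^{[L]}|$ is
the truncated symbol with data $\Re V$, $\Re\al_j$, $i\Im\bt_j$. Applying
\eqref{trunc} at $\tau=0$ to these data, we get
\[
D_n(|f^{[L]}|)=O\big(n^{\sum_j((\Re\al_j)^2+(\Im\bt_j)^2)}\big)
=O(n^{\sigma+s_0-1}).
\]
On the unit circle $n\|V-V^{[L]}\|_\infty=O(n^{1-\gamma s})=o(1)$. So
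\eqref{heine} yields
\[
|D_n(f)-D_n(f^{[L]})|\le\big(e^{n\|V-V^{[L]}\|_\infty}-1\big)D_n(|f^{[L]}|)
=O\big(n^{\sigma-(\gamma s-s_0)}\big).
\]
Finally, since $\sum|p||V_p|<\infty$, replacing $V^{[L]}$ by $V$ multiplies each
$R_n(\lb+k)$ by $1+O(1/L)$. Thus \eqref{add} holds with $\eta$ replaced by
$\min(\eta,\gamma,\gamma s-s_0)$, and the theorem is proved.\qed

\end{document}
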